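\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Special colorings and Thiagarajan's conjecture for hyperbolic event structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Thiagarajan conjectured that every regular event structure is the unfolding of a finite $1$-safe Petri net. Chalopin and Chepoi disproved this by means of aperiodic flats, and asked what happens when the domain of the event structure is Gromov-hyperbolic. We answer their question using special colorings of cube complexes. The conjecture fails for uncountably many regular hyperbolic domains, but it holds for every hyperbolic domain whose directed paths can be encoded by a finite automaton, and this condition is also necessary. As an application, we prove their conjecture that the existence of a regular nice labelling is undecidable. We also show that Thiagarajan's conjecture fails for confusion-free event structures.
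\end{abstract}

\tableofcontents

\section{Introduction}

CAT(0) cube complexes occur in the theory of concurrent computation under another name. An \emph{event structure} records which events of a computation cause one another and which exclude one another \cite{NPW}. Its possible states form its \emph{domain}, and domains are exactly the CAT(0) cube complexes endowed with a root vertex \cite{BC, Chepoi}. The events are the hyperplanes, and two events are concurrent when they are transverse. Every vertex has a \emph{future}, made of the states that can be reached from it. A locally finite domain is \emph{regular} if it has only finitely many futures up to isomorphism.

The basic finite models of concurrency are the finite $1$-safe Petri nets. Such a net unfolds into an event structure with regular domain, and Thiagarajan conjectured that all regular domains arise in this way \cite{Thiagarajan}. The conjecture holds for conflict-free event structures \cite{NT} and for context-free domains \cite{BDR}. Chalopin and Chepoi \cite{CC20} disproved it in general, starting from an aperiodic flat in a square complex of Wise \cite{Wise}. They also showed that the unfoldings of nets are those domains which come from finite special cube complexes in the sense of Haglund and Wise \cite{HW, CC19}.

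Since their counterexamples depend on flats, it is natural to look at hyperbolic domains. Here the best result we know of is also in \cite{CC20}. Call a domain \emph{strongly regular} if it is the future of a vertex in the universal cover of a finite directed nonpositively curved cube complex $Y$. If the \emph{whole} universal cover of $Y$ is hyperbolic, then Agol's theorem \cite{Agol} implies that the domain comes from a net. The concluding section of \cite{CC20} leaves the following problems open.
\begin{itemize}
\item Does Thiagarajan's conjecture hold for hyperbolic regular domains? Does it hold at least for hyperbolic strongly regular domains?
\item Is it undecidable, as conjectured there, whether a regular domain admits a \emph{regular nice labelling}, that is, a deterministic labelling of its events with finitely many labelled futures?
\item Does Thiagarajan's conjecture hold for confusion-free event structures?
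\end{itemize}
Agol's theorem does not apply to the first problem. A regular domain need not be related to any group, and a hyperbolic future may sit in a universal cover which is full of flats. As far as we know, these problems have remained open, and our purpose is to solve them.

We use the formalism introduced by Genevois \cite{Genevois} to study special groups. There, hyperplanes receive colors in such a way that a path is determined by its initial vertex and its word of colors, and the pigeonhole principle applied to the endpoints of words forces flats to be periodic. In a rooted complex, his \emph{special colorings} coincide with Thiagarajan's trace labellings. We isolate the part of this structure which makes words determine paths. A \emph{marking} is a finite labelling of the edges for which the edges leaving any given vertex have distinct labels; nothing is required of parallel edges. A domain is \emph{finite-state} if it admits a marking with finitely many marked futures. Our main result is that, in negative curvature, such a marking can always be upgraded to a special coloring.

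\begin{thm}\label{thm:main}
For a hyperbolic domain $X$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is the domain of the unfolding of a finite $1$-safe Petri net;
\item[(ii)] $X$ admits a regular nice labelling;
\item[(iii)] $X$ is finite-state.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:main}
Thiagarajan's conjecture holds for every hyperbolic strongly regular domain. It also holds for every hyperbolic regular domain whose futures have no non-trivial automorphisms.
\end{cor}

The first assertion contains the theorem of Chalopin and Chepoi quoted above, and our proof uses neither Agol's theorem nor any separability property. One might expect every regular domain to be finite-state. This is not so, and the answer to the general question is negative.

\begin{thm}\label{thm:uncountable}
There exist $2^{\aleph_0}$ pairwise non-isomorphic regular domains which are two-dimensional and quasi-isometric to the hyperbolic plane. All but countably many of them admit no regular nice labelling. In particular, Thiagarajan's conjecture fails for hyperbolic domains.
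\end{thm}

Chalopin and Chepoi observed that a positive answer for hyperbolic strongly regular domains, combined with a theorem of Lukkarila \cite{Lukkarila} on tilings, would prove their undecidability conjecture. Corollary~\ref{cor:main} supplies that answer.

\begin{thm}\label{thm:undecidable}
No algorithm decides, given a finite directed nonpositively curved square complex and one of its vertices, whether the associated domain admits a regular nice labelling. No algorithm decides whether it is the domain of the unfolding of a finite $1$-safe Petri net.
\end{thm}

The last problem has a negative answer too. The example is short, and shows that hyperbolicity cannot be removed from Theorem~\ref{thm:main}.

\begin{thm}\label{thm:confusion}
There exists a confusion-free finite-state domain which admits no regular nice labelling.
\end{thm}

Let us indicate what the proof of Theorem~\ref{thm:main} borrows from earlier work. Haglund showed that hyperbolic CAT(0) cube complexes of bounded valence can be colored with finitely many colors \cite{Haglund} (see the discussion in \cite{CC20}), and our greedy coloring is in the same spirit. The difficulty is to obtain finitely many colored futures. For this we break ties by the color reduction procedure of distributed computing \cite{GPS}, and we use a finiteness argument which goes back to Cannon's cone types \cite{Cannon}; compare also \cite{Pawlik}. Our methods only see directed paths. In particular, they do not show that virtual specialness of finite square complexes is undecidable, a question which is also discussed in \cite{CC20}.

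Section~\ref{section:prel} collects background on domains, and Section~\ref{section:formalism} introduces markings and special colorings. Theorems~\ref{thm:confusion} and~\ref{thm:uncountable} are proved in Section~\ref{section:warmup}. Section~\ref{section:hyp} contains the proof of Theorem~\ref{thm:main}, followed by that of Theorem~\ref{thm:undecidable}.

\section{Rooted cube complexes}\label{section:prel}

\paragraph{Domains.} A \emph{domain} is a locally finite CAT(0) cube complex $X$ with a distinguished vertex $o$, its \emph{root}. Isomorphisms are required to preserve roots. Distances are measured in the one-skeleton, which is a median graph, and $B(v,r)$ denotes a closed ball. The \emph{level} of a vertex is $|v|=d(o,v)$. We orient every edge towards its endpoint of higher level, so that parallel edges have the same orientation. If there is an edge from $u$ to $v$, then $u$ is a \emph{parent} of $v$.

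We write $u \leq v$ if there is a directed path from $u$ to $v$; equivalently, if every hyperplane separating $o$ from $u$ also separates $o$ from $v$. Two vertices have a greatest lower bound $u \wedge v$, the median of $o,u,v$. The \emph{future} $X_v$ is the subcomplex spanned by the vertices $w \geq v$. It is convex, and we view it as a domain rooted at $v$. We use the following standard properties freely.
\begin{itemize}
\item Two edges with a common endpoint span a square if and only if their hyperplanes are transverse. The edges ending at a given vertex span a cube.
\item The set $O(J)$ of the origins of the edges dual to a hyperplane $J$ is convex. It has a least element $b(J)$, the \emph{birthplace} of $J$, and each of its other vertices has a parent in $O(J)$.
\end{itemize}
The \emph{height} of $J$ is $h(J)=|b(J)|$, and we set $d(J,K)=d(O(J),O(K))$. Transverse hyperplanes satisfy $d(J,K)=0$. If two edges dual to $J$ and $K$ share an endpoint, then $d(J,K) \leq 1$.

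The \emph{degree} of $X$ is the supremum of the numbers of edges leaving a vertex. If it equals $D<\infty$, every vertex has at most $2D$ neighbors by the first property above. We then let $\beta(r)$ denote the maximal cardinality of a ball of radius $r$.

\begin{lemma}\label{lem:ancestor}
Let $X$ be a domain of finite degree and let $r \geq 0$. For every vertex $v$ there is a vertex $u \leq v$ such that $d(u,v) \leq r\beta(r)$ and such that the $r$-neighborhood of $X_v$ is contained in $X_u$.
\end{lemma}

\begin{proof}
Let $u$ be the greatest lower bound of the vertices $z \leq v$ satisfying $d(z,v) \leq r$. A hyperplane separating $u$ from $v$ separates one of these vertices from $v$, so $d(u,v) \leq r\beta(r)$. Now let $d(y,w) \leq r$ with $w \geq v$. A hyperplane separating $y \wedge v$ from $v$ separates $o$ from $v$ but not $o$ from $y$, and hence separates $y$ from $w$. Thus $d(y \wedge v,v) \leq r$, which gives $u \leq y \wedge v \leq y$.
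\end{proof}

\paragraph{Hyperbolicity.} A domain is \emph{hyperbolic} if its one-skeleton is Gromov-hyperbolic. In this case we fix an integer $\delta \geq 1$ such that, for any geodesics $\gamma,\gamma'$ from $o$ to vertices $x,y$,
\begin{equation}\label{eq:thin}
d(\gamma(t),\gamma'(t)) \leq \delta \quad \text{for every integer } 0 \leq t \leq (x|y)_o=\tfrac12 \left( |x|+|y|-d(x,y) \right).
\end{equation}
A \emph{flat rectangle} is a combinatorial isometric embedding of some $[0,p] \times [0,q]$. A CAT(0) cube complex is hyperbolic if and only if $\min(p,q)$ is bounded over its flat rectangles \cite[Theorem 3.3]{coningoff}.

The next lemma says that an older hyperplane which comes close to $J$ does so near the birthplace of $J$.

\begin{lemma}\label{lem:birth}
Let $J,K$ be hyperplanes of a hyperbolic domain with $h(K) \leq h(J)$ and $d(J,K) \leq s$. Then there is $p \in O(K)$ such that $|p| \leq h(J)$ and $d(p,b(J)) \leq \delta+2s$.
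\end{lemma}

\begin{proof}
Choose $x \in O(J)$ and $y \in O(K)$ with $d(x,y) \leq s$. Let $\gamma$ be a geodesic from $o$ to $x$ through $b(J)$, and $\gamma'$ a geodesic from $o$ to $y$ through $b(K)$. Set
$$n=h(J), \qquad m=\min(n,|y|), \qquad t=\max(n-s,0).$$
Since $m \geq h(K)$, the vertex $p=\gamma'(m)$ lies between $b(K)$ and $y$, so it belongs to $O(K)$. We have $(x|y)_o \geq |x|-s \geq n-s$, so $t \leq (x|y)_o \leq |y|$ and $t \leq m \leq n \leq t+s$. By~\eqref{eq:thin},
$$d(b(J),p) \leq d(\gamma(n),\gamma(t))+d(\gamma(t),\gamma'(t))+d(\gamma'(t),\gamma'(m)) \leq s+\delta+s. \qedhere$$
\end{proof}

\paragraph{Event structures.} Event structures in which each state enables finitely many events correspond, up to isomorphism, to domains in our sense \cite{BC, Chepoi}; we refer to \cite{CC20} for the dictionary, and work with domains only. Two distinct hyperplanes are \emph{in minimal conflict} if they are not transverse but are dual to edges with a common origin. A domain is \emph{confusion-free} if any two hyperplanes in minimal conflict have the same birthplace, and if the relation ``equal or in minimal conflict'' is transitive. It is \emph{regular} if its futures fall into finitely many isomorphism classes.

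A cube complex is \emph{directed} if its edges are oriented so that opposite sides of every square have the same orientation. Let $Y$ be a finite directed nonpositively curved cube complex, $y$ a vertex, and $o$ a lift of $y$ to the universal cover $\widetilde{Y}$. Each hyperplane of $\widetilde{Y}$ has a positive halfspace, towards which its edges point. The vertices that can be reached from $o$ by a directed path form the intersection of the positive halfspaces containing $o$. Hence they span a convex subcomplex $\mathcal{D}(Y,y)$. Rooted at $o$, it is a domain whose orientation is the one lifted from $Y$. Domains of this form are called \emph{strongly regular}.

\section{Formalism: markings and special colorings}\label{section:formalism}

We consider three ways of labelling the edges of a domain. The last one is the rooted version of the special colorings of \cite{Genevois}.

\begin{definition}\label{def:colorings}
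Let $X$ be a domain.
\begin{itemize}
\item A \emph{marking} is a map from the edges of $X$ to a finite alphabet which takes distinct values on distinct edges with the same origin.
\item A \emph{nice labelling} is a marking which is constant on the edges dual to each hyperplane.
\item A \emph{special coloring} is a nice labelling by the vertices of a finite simplicial graph $\Delta$, such that transverse hyperplanes have adjacent colors, and such that two edges with a common endpoint and adjacent colors span a square.
\end{itemize}
A marking $\mu$ is \emph{regular} if the marked futures $(X_v,\mu)$ fall into finitely many isomorphism classes. The domain is \emph{finite-state} if it admits a regular marking.
\end{definition}

A special coloring is the same thing as a \emph{trace labelling} in the sense of \cite{Thiagarajan}, adjacency in $\Delta$ being the independence relation. Indeed, the axioms of a trace labelling say that events in minimal conflict have distinct labels, that the labels of two events are dependent when they are in minimal conflict or when one immediately causes the other, and that concurrent events have independent labels. The pairs occurring in the second axiom are precisely the non-transverse pairs dual to edges with a common endpoint. The following theorem is the only fact about Petri nets that we need, apart from there being countably many finite ones.

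\begin{thm}[Thiagarajan \cite{Thiagarajan}]\label{thm:nets}
A domain is isomorphic to the domain of the unfolding of a finite $1$-safe Petri net if and only if it admits a regular special coloring.
\end{thm}

Fix a marking. A word is \emph{$v$-legal} if it is read along some directed path starting at $v$. By induction on the length, we have:

\begin{fact}\label{fact:path}
A $v$-legal word is read along exactly one directed path starting at $v$.
\end{fact}

Our obstructions come from the next lemma. It is the pigeonhole argument which produces periodic flats in \cite{Genevois}, and a version of it also underlies the counterexample of \cite{CC20}. Two directed paths are \emph{parallel} if they cross the same hyperplanes in the same order.

\begin{lemma}\label{lem:pigeonhole}
Suppose that $X$ admits a regular nice labelling, and let $v_1,v_2,\ldots$ be a sequence of vertices. There exist $i<i'$ and an isomorphism $\varphi : X_{v_i} \to X_{v_{i'}}$ such that $\varphi(\gamma)=\gamma'$ whenever $\gamma,\gamma'$ are parallel directed paths starting at $v_i,v_{i'}$ respectively.
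\end{lemma}

\begin{proof}
Choose $i<i'$ and a label-preserving isomorphism $\varphi$ between the two futures. The same word is read along $\gamma$, $\gamma'$ and $\varphi(\gamma)$, so Fact~\ref{fact:path} applies.
\end{proof}

The following observation shows that Corollary~\ref{cor:main} is a consequence of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:finitestate}
Strongly regular domains are finite-state. So are regular domains whose futures have no non-trivial automorphisms.
\end{lemma}

\begin{proof}
In $\mathcal{D}(Y,y)$, mark each edge by its image in $Y$. Up to a deck transformation, the marked future of a vertex depends only on its image in $Y$.

In the second case, choose a representative of each isomorphism class of futures, and number the edges leaving its root. Mark the edges leaving a vertex $v$ by means of the unique isomorphism from $X_v$ to a representative. An isomorphism $\varphi$ between futures restricts to isomorphisms $X_w \to X_{\varphi(w)}$, so by uniqueness it preserves the marking.
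\end{proof}

\section{Warm up: two counterexamples}\label{section:warmup}

\subsection{A confusion-free domain}

Our first example consists of two independent processes, each of which writes bits until it decides to stop. Once both have stopped, one more event may occur, according to a rule computed by Pascal's triangle modulo $2$.

\begin{proof}[Proof of Theorem~\ref{thm:confusion}]
For words $x=x_1 \cdots x_m$ and $y=y_1 \cdots y_n$ over $\mathbb{F}_2=\{0,1\}$, define
$$z_{0,0}=0, \qquad z_{i,0}=x_i, \qquad z_{0,j}=y_j, \qquad z_{i,j}=z_{i-1,j}+z_{i,j-1} \qquad (i,j \geq 1),$$
and set $z(x,y)=z_{m,n}$. Let $S$ be the rooted tree of binary words, with an additional leaf $x\sharp$ attached to each word $x$. Let $X$ be obtained from $S \times S$ by attaching a pendant edge at $(x\sharp,y\sharp)$ whenever $z(x,y)=1$. We root $X$ at $(\emptyset,\emptyset)$.

Two hyperplanes are in minimal conflict exactly when they come from two edges of the same factor with the same origin. Hence $X$ is confusion-free.

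\begin{claim}
The domain $X$ is finite-state.
\end{claim}

\noindent
For $a \in \mathbb{F}_2$, an edge which changes the first coordinate from $x$ to $xa$, the second being $y$ or $y\sharp$, is marked by $(1,z(xa,y))$. Symmetrically, an edge which changes the second coordinate from $y$ to $ya$ is marked by $(2,z(x,ya))$. The three remaining kinds of edges (stopping in the first factor, stopping in the second, and pendant) receive three further letters. The recursion shows that $z(xa,y)+a$ and $z(x,ya)+a$ do not depend on $a$, so this is a marking.

Fix $x$ and $y$. For words $x',y'$, define words $x'',y''$ of the same respective lengths by
$$x''_i=z(xx'_1 \cdots x'_i,\,y), \qquad y''_j=z(x,\,yy'_1 \cdots y'_j).$$
By the previous remark, $x' \mapsto x''$ and $y' \mapsto y''$ are automorphisms of the binary tree; they extend to $S$. Moreover $z(xx',yy')=z(x'',y'')$ unless $x'$ and $y'$ are both empty, because the two sides obey the same recursion with the same boundary values. Consequently, the marked future of $(x,y)$ is isomorphic to $X$, with one more pendant edge at $(\sharp,\sharp)$ if $z(x,y)=1$. Every vertex of $X$ lies in the future of some $(x,y)$, at distance at most $3$ from it. The claim follows.

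\medskip \noindent
Suppose that $X$ has a regular nice labelling. Set $x^i=10^{i-1}$ and $y^j=0^j$, and apply Lemma~\ref{lem:pigeonhole} to the vertices $(x^i\sharp,\emptyset)$. We obtain $i<i'$ and an isomorphism of futures which sends $(x^i\sharp,y^j\sharp)$ to $(x^{i'}\sharp,y^j\sharp)$ for every $j \geq 1$. Comparing pendant edges gives $z(x^i,y^j)=z(x^{i'},y^j)$ for all $j \geq 1$. However, the recursion yields
$$\sum_{j \geq 1} z(x^i,y^j)\,t^{j-1}=(1+t)^{-i} \quad \text{in } \mathbb{F}_2[[t]],$$
and these power series are pairwise distinct. This is a contradiction.
\end{proof}

\subsection{Uncountably many hyperbolic domains}

The idea of our second construction is to attach to a hyperbolic plane infinitely many rings around the root, each of which may be twisted or not. No proper future surrounds the root, so no proper future can detect the twists.

\medskip \noindent
Let $P$ be the tiling of the hyperbolic plane by squares, five of which meet at each vertex. It is a CAT(0) square complex whose one-skeleton is the Cayley graph of the right-angled Coxeter group of a pentagon, and we root it at the identity $o$. The future of an element $g$ is determined, up to translation, by the set of generators $s$ with $|gs|<|g|$. Hence $P$ is regular.

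For $n$ odd, let $\Lambda_n$ be the finite graph formed by the edges going from level $n$ to level $n+1$. These graphs are pairwise disjoint, and their union $\Lambda$ avoids $o$. Let $Z \to P \setminus \{o\}$ be the connected double cover of the punctured plane.

\begin{lemma}\label{lem:ring}
The cover $Z$ is trivial over $P_v$ for every vertex $v \neq o$, and it is non-trivial over $\Lambda_n$ for every odd $n$.
\end{lemma}

\begin{proof}
The first assertion holds because $P_v$ is simply connected and avoids $o$. For the second, extend the level to a function on $P$ which is affine on each square. The points of level at most $n+\frac12$ form a compact subsurface containing $o$ in its interior. Thus one of its boundary circles winds an odd number of times around $o$. This circle is a union of segments, each cutting off a corner of a square whose two sides at that corner belong to $\Lambda_n$. Pushing the segments into these corners is a homotopy, avoiding $o$, to a loop in $\Lambda_n$.
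\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncountable}]
Let $\omega=(\omega_n)_{n \text{ odd}}$ be a sequence of zeros and ones. Define a double cover $\Lambda^\omega \to \Lambda$ which, over $\Lambda_n$, is trivial if $\omega_n=0$ and is the restriction of $Z$ if $\omega_n=1$. Construct a square complex $X^\omega$ from $P$ in three steps.
\begin{itemize}
\item For each vertex $x$ of $\Lambda^\omega$, lying over $v$, attach a new edge $h_x$ at $v$.
\item For each edge $\varepsilon$ of $\Lambda^\omega$, lying over $e$, attach a new square $e \times [0,1]$ along $e \times \{0\}=e$. We call it the \emph{fin} of $\varepsilon$.
\item For each edge $\varepsilon$ of $\Lambda^\omega$ and each endpoint $x$ of $\varepsilon$, lying over $v$, attach a new square along the path of length two formed by $h_x$ and the side $\{v\} \times [0,1]$ of the fin of $\varepsilon$.
\end{itemize}
The link of a vertex of $P$ consists of the original pentagon, of vertices $\varepsilon$ each joined to one vertex of the pentagon, and of vertices $h_x$ joined only to vertices $\varepsilon$. No two vertices $\varepsilon$ are adjacent, so this link is a simplicial graph without triangles. The links of the new vertices are trees. Since $X^\omega$ collapses onto $P$, it is CAT(0). The subcomplex $P$ is convex and every vertex lies within distance $2$ of it. Thus $X^\omega$, rooted at $o$, is a domain quasi-isometric to the hyperbolic plane.

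\begin{claim}
The domain $X^\omega$ is regular.
\end{claim}

\noindent
Let $v \neq o$ be a vertex of $P$. Its future in $X^\omega$ is spanned by the vertices whose projection onto $P$ belongs to $P_v$. It therefore consists of $P_v$, of the edges $h_x$ and the squares of the third kind attached at vertices of $P_v$, and of the fins over the edges of $\Lambda \cap P_v$.

By Lemma~\ref{lem:ring}, the cover $\Lambda^\omega$ is trivial over $\Lambda \cap P_v$. The graph $\Lambda \cap P_v$ is determined by $P_v$ and the parity of $|v|$. So is the number of edges of $\Lambda$ which enter a given vertex $w \in P_v$ from outside $P_v$: it is $0$ if $|w|$ is odd, and $5$ minus the valence of $w$ in $P_v$ if $|w|$ is even. Each such edge contributes one square of the third kind along each of the two edges $h_x$ at $w$. Hence the isomorphism class of $X^\omega_v$ depends only on that of $P_v$ and on the parity of $|v|$.

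Nothing is attached at $o$. So every vertex other than $o$ lies in one of the futures just described, at distance at most $2$ from its root. This proves the claim.

\begin{claim}
The isomorphism class of $X^\omega$ determines $\omega$.
\end{claim}

\noindent
The hyperplanes which bound a finite halfspace are those which do not cross $P$. There is one for each vertex and one for each edge of $\Lambda^\omega$, and two of them are transverse exactly when the corresponding vertex and edge are incident. Those coming from $\Lambda_n$ are the ones of height $n$ or $n+1$. Consequently, the number of components of $\Lambda^\omega$ lying over $\Lambda_n$ is an invariant of the domain. By Lemma~\ref{lem:ring}, it is twice the number of components of $\Lambda_n$ if $\omega_n=0$, and it is smaller if $\omega_n=1$. This proves the claim.

\medskip \noindent
We have constructed $2^{\aleph_0}$ non-isomorphic regular hyperbolic domains. There are only countably many finite Petri nets, so all but countably many of these domains are not unfoldings of nets. By Theorem~\ref{thm:main}, whose proof is independent of this section, they have no regular nice labelling and are not even finite-state.
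\end{proof}

\section{Hyperbolic finite-state domains}\label{section:hyp}

In Sections~\ref{section:local} and~\ref{section:coloring}, we fix a hyperbolic domain $X$ and a regular marking $\mu$ over an alphabet $\Sigma$. In particular $X$ has finite degree $D \leq \#\Sigma$.

\subsection{Local rules}\label{section:local}

We shall color $X$ one level at a time. In this section we show that any such procedure preserves regularity, provided each decision is taken by looking a bounded distance around.

\begin{definition}
Let $f$ be a map from the vertices of $X$ to a finite set. The \emph{$r$-view} of a vertex $v$ is the subgraph induced on $B(v,r)$, pointed at $v$, with its orientation, its marking, and the values of $f$ at its vertices of level less than $|v|$. The map $f$ is \emph{locally computable} if, for some $r \geq 1$, any two vertices with isomorphic $r$-views have the same value under $f$.
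\end{definition}

Notice that the orientation determines the differences of levels within a view. Thus $f$ is locally computable as soon as $f(v)$ is the output of a fixed procedure which explores a neighborhood of $v$ of bounded radius and consults $f$ only on levels below $|v|$.

\begin{prop}\label{prop:local}
If $f$ is locally computable, then the decorated futures $(X_v,\mu,f)$ fall into finitely many isomorphism classes.
\end{prop}

\begin{proof}
Let $r$ be as in the definition. A \emph{descending chain} is a sequence of vertices $w_0,\ldots,w_k$ such that $d(w_i,w_{i+1}) \leq r$ and $|w_{i+1}|<|w_i|$ for all $i<k$.

\begin{fact}\label{fact:chain}
There is a constant $C$ such that, for every descending chain $w_0,\ldots,w_k$ and every geodesic $\gamma$ from $o$ to $w_0$, we have $d(w_i,\gamma(|w_i|)) \leq C$ for all $i$.
\end{fact}

\noindent
Prolong the chain until it reaches $o$ by repeatedly passing to a parent. Levels strictly decrease along it, so $|i-j| \leq d(w_i,w_j) \leq r|i-j|$. By the stability of quasi-geodesics \cite[Theorem III.H.1.7]{BH}, each $w_i$ is within a uniform distance $C_0$ of some vertex of $\gamma$. The level of that vertex differs from $|w_i|$ by at most $C_0$, so $C=2C_0$ works.

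\medskip \noindent
For each vertex $v$, use Lemma~\ref{lem:ancestor} to choose $u \leq v$, at uniformly bounded distance from $v$, such that $X_u$ contains the $(C+r)$-neighborhood of $X_v$. Define the \emph{type} of $v$ to be the isomorphism class of
$$\left( X_u,\ \mu,\ v,\ f|_{B(v,C+r)} \right).$$
Since $\mu$ is regular and $X$ has finite degree, there are finitely many types.

Let $v,v'$ have the same type, and let $\varphi : X_u \to X_{u'}$ be a corresponding isomorphism. It sends $X_v$ onto $X_{v'}$, and it is an isometry for the metric of $X$ because futures are convex. Say that a vertex $w \in X_u$ is \emph{bad} if $f(\varphi(w)) \neq f(w)$. No vertex of $B(v,C+r)$ is bad. It suffices to show that no vertex of $X_v$ is bad.

Suppose that $w_0 \in X_v$ is bad, and fix a geodesic $\gamma$ from $o$ to $w_0$ through $v$. Assume that we have a descending chain $w_0,\ldots,w_i$ of bad vertices with $|w_i| \geq |v|$. Then $\gamma(|w_i|) \in X_v$. By Fact~\ref{fact:chain}, the vertex $w_i$ is within distance $C$ of $X_v$, and hence $\varphi(w_i)$ is within distance $C$ of $X_{v'}$. It follows that $B(w_i,r) \subset X_u$ and $B(\varphi(w_i),r) \subset X_{u'}$. So $\varphi$ restricts to an isomorphism between these two balls which preserves the orientation and the marking. As $w_i$ is bad, this cannot be an isomorphism of $r$-views. Therefore $B(w_i,r)$ contains a bad vertex $w_{i+1}$ with $|w_{i+1}|<|w_i|$.

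We continue until the first index $k$ for which $|w_k|<|v|$. Then $|w_k| \geq |v|-r$, so $\gamma(|w_k|)$ is within distance $r$ of $v$. By Fact~\ref{fact:chain}, the bad vertex $w_k$ belongs to $B(v,C+r)$, a contradiction.
\end{proof}

Our first local rule distinguishes nearby vertices of the same level.

\begin{lemma}\label{lem:vertices}
For every integer $\rho \geq \delta$, there is a locally computable map $\kappa$ from the vertices of $X$ to $\{1,\ldots,\beta(\rho)\}$ such that $\kappa(v) \neq \kappa(w)$ whenever $v \neq w$, $|v|=|w|$ and $d(v,w) \leq \rho$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the finite set of pairs consisting of an element of $\{1,\ldots,\beta(\rho)\}$ and a word of length at most $\rho$ over $\Sigma$. Fix a total order on $\Pi$. Set $\kappa(o)=1$, and suppose that $\kappa$ has been defined, with the required separation property, on the levels less than $n$.

Let $|v|=n$. Each directed path of length $\min(\rho,n)$ ending at $v$ gives an element of $\Pi$, namely the value of $\kappa$ at its origin together with the word read along it. Let $\pi(v)$ be the least element obtained in this way.

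Suppose that $|v|=|w|=n$, that $d(v,w) \leq \rho$ and that $\pi(v)=\pi(w)$. The origins of the two corresponding paths have level $\max(n-\rho,0) \leq (v|w)_o$. By~\eqref{eq:thin}, they are at distance at most $\delta \leq \rho$. They have the same value under $\kappa$, so they coincide. Fact~\ref{fact:path} now gives $v=w$. Thus $\pi$ separates distinct vertices of level $n$ at distance at most $\rho$.

We now treat the vertices of level $n$ in increasing order of $\pi$. Let $\kappa(v)$ be the least positive integer which differs from $\kappa(w)$ for every $w \in B(v,\rho)$ with $|w|=n$ and $\pi(w)<\pi(v)$. There are fewer than $\beta(\rho)$ such vertices $w$, so $\kappa(v) \leq \beta(\rho)$, and the separation property holds on level $n$.

The recursion defining $\kappa(v)$ has depth at most $\#\Pi$, and each step moves a distance at most $\rho$. Each value of $\pi$ is read from a ball of bounded radius and from values of $\kappa$ on lower levels. Hence $\kappa$ is locally computable.
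\end{proof}

\subsection{Construction of a special coloring}\label{section:coloring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:nets} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Assuming (iii), we construct a regular special coloring; then (i) follows from Theorem~\ref{thm:nets}.

Set $R=2\delta+4$ and $\rho=\delta+2R$, and let $\kappa$ be given by Lemma~\ref{lem:vertices} for this value of $\rho$. For a hyperplane $J$, let $e(J)$ be the edge dual to $J$ with origin $b(J)$. The \emph{key} of $J$ is the triple
$$\big( h(J),\ \kappa(b(J)),\ \mu(e(J)) \big).$$
We fix a total order on $\Sigma$ and order keys lexicographically, which is a well-ordering. A hyperplane $K$ is a \emph{predecessor} of $J$ if its key is smaller than that of $J$, and if $O(K)$ contains a vertex of $B(b(J),\rho)$ of level at most $h(J)$. Each hyperplane has at most $M=D\beta(\rho)$ predecessors.

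\begin{claim}\label{claim:comparable}
If $J \neq K$ and $d(J,K) \leq R$, then one of $J,K$ is a predecessor of the other.
\end{claim}

\noindent
We may assume that $h(K) \leq h(J)$. Lemma~\ref{lem:birth} gives $p \in O(K) \cap B(b(J),\rho)$ with $|p| \leq h(J)$. If $h(K)<h(J)$, we are done. Otherwise $p=b(K)$, so the two birthplaces have the same level and are at distance at most $\rho$. If they are distinct, then $\kappa$ separates them. If they are equal, then $\mu(e(J)) \neq \mu(e(K))$. In both cases the keys differ, and the hyperplane with the smaller key is a predecessor of the other. This proves the claim.

\medskip \noindent
By induction on keys, we associate to each hyperplane $J$ a positive integer $a(J)$ and a set of integers $A(J)$:
\begin{itemize}
\item $a(J)$ is the least positive integer which does not belong to $\{a(K)\} \cup A(K)$ for any predecessor $K$ of $J$;
\item $A(J)=\{ a(K) \mid K \text{ is a predecessor of } J \text{ transverse to } J \}$.
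\end{itemize}
Then $\#A(J) \leq M$, so $a(J) \leq N=M(M+1)+1$. Moreover $a(J) \notin A(J)$. By Claim~\ref{claim:comparable},
\begin{equation}\label{eq:distinct}
a(J) \neq a(K) \quad \text{whenever } J \neq K \text{ and } d(J,K) \leq R.
\end{equation}
Let $\Delta$ be the graph whose vertices are the pairs $(a,A)$ with $a \in \{1,\ldots,N\}$ and $A \subset \{1,\ldots,N\} \setminus \{a\}$, in which $(a,A)$ and $(a',A')$ are adjacent when $a \in A'$ or $a' \in A$. It has no loops. Give the color $c(J)=(a(J),A(J))$ to every edge dual to $J$.

\begin{claim}
The map $c$ is a special coloring.
\end{claim}

\noindent
Distinct edges with the same origin are dual to distinct hyperplanes at distance $0$. They have distinct colors by~\eqref{eq:distinct}, so $c$ is a nice labelling. If $J$ and $K$ are transverse, then one of them, say $K$, is a predecessor of the other. Hence $a(K) \in A(J)$, and their colors are adjacent.

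Finally, consider two edges with a common endpoint and adjacent colors, dual to $J$ and $K$. Then $J \neq K$ and $d(J,K) \leq 1$, and we may assume that $K$ is a predecessor of $J$. By construction $a(J) \notin A(K)$, so adjacency forces $a(K) \in A(J)$. In other words, $a(K)=a(L)$ for some predecessor $L$ of $J$ which is transverse to $J$. Applying Lemma~\ref{lem:birth} with $s=1$, we see that $O(K)$ and $O(L)$ both meet $B(b(J),\delta+2)$. Thus $d(K,L) \leq R$, and~\eqref{eq:distinct} implies that $K=L$. So $J$ and $K$ are transverse, and our two edges span a square. This proves the claim.

\medskip \noindent
It remains to prove that $c$ is regular. For a vertex $v$, let $f(v)$ consist of $\kappa(v)$ and of the set of pairs $(\mu(e),c(e))$, where $e$ ranges over the edges leaving $v$. This map takes finitely many values.

\begin{claim}
The map $f$ is locally computable.
\end{claim}

\noindent
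Let $|v|=n$. By Lemma~\ref{lem:vertices}, the values of $\kappa$ at the vertices of level $n$ within any fixed distance of $v$ can be read from a view of $v$ of bounded radius.

Call an edge of the form $e(J)$ \emph{new}. An edge $e$ fails to be new exactly when it is opposite, in some square, to an edge leaving a parent of its origin. This can be tested locally. If the origin of $e$ has level less than $n$, then the color of $e$ is recorded by $f$ at this origin. If the origin has level $n$ and $e$ is not new, then the color of $e$ is recorded by $f$ at a parent. So we only have to compute $c(J)$ when $e(J)$ leaves $v$.

The predecessors of $J$ are represented by edges whose origins lie in $B(v,\rho)$ and have level at most $n$. Such an edge represents a predecessor if and only if either it is not a new edge with origin at level $n$, or it is such an edge and its key is smaller than that of $J$. In the first case its color is already available, as we have just seen. In the second case we compute its color by the same procedure. This recursion has depth at most $\beta(\rho)\cdot\#\Sigma$, because the last two entries of the key decrease, and each step moves a distance at most $\rho$.

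To determine $A(J)$, we also need to recognise locally whether the hyperplane $K$ dual to an edge $e'$ with origin $p \in B(v,\rho)$ is transverse to $J$. Suppose that it is, and take $q \in O(J) \cap O(K)$. By convexity, the median $m$ of $v,p,q$ lies in $O(J) \cap O(K)$, and it lies on a geodesic from $v$ to $p$. The segments of this geodesic from $v$ to $m$ and from $p$ to $m$ are contained in $O(J)$ and $O(K)$ respectively. Hence each of $e(J)$ and $e'$ can be slid across at most $\rho$ squares so that they become two adjacent sides of a square. Conversely, the existence of such slides implies transversality. Since squares are the $4$-cycles of the one-skeleton, this test is local, which proves the claim.

\medskip \noindent
By Proposition~\ref{prop:local}, there are finitely many decorated futures $(X_v,\mu,f)$ up to isomorphism. An isomorphism preserving $\mu$ and $f$ preserves $c$. Therefore $c$ is a regular special coloring.
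\end{proof}

\subsection{A note on decidability}\label{section:undecidable}

We conclude with Theorem~\ref{thm:undecidable}. The reduction is the one proposed by Chalopin and Chepoi, and the two lemmas below are variants of statements from \cite{CC20}. We include their proofs for completeness.

\medskip \noindent
A \emph{tile set} is a finite non-empty set $T$ of unit squares with labelled sides, to be used without rotation or reflection. We take the labels of horizontal sides to be different from those of vertical sides. In a \emph{tiling}, adjacent tiles must agree on their common side. The set $T$ is \emph{$4$-way deterministic} if every tile is determined by the labels of the two sides at any one of its four corners. We rely on two published theorems.
\begin{itemize}
\item Some $4$-way deterministic tile set $T_0$ tiles the plane but admits no doubly periodic tiling (Kari and Papasoglu \cite{KP}).
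\item It is undecidable whether a given $4$-way deterministic tile set tiles the plane (Lukkarila \cite{Lukkarila}).
\end{itemize}

Let $T$ be $4$-way deterministic. Form the directed square complex with one vertex $y$, one oriented loop for each label and one square for each tile, the sides of a tile being oriented rightwards and upwards. The link of $y$ is bipartite, and it has no multiple edges by determinism.

Next, assign distinct positive integers $k(\ell)$ to the labels $\ell$. Along the loop $\ell$, attach $k(\ell)$ new squares, called \emph{fins}, each by one of its sides. The two sides of a fin adjacent to $\ell$ are oriented away from $y$, and the fourth side is oriented as $\ell$. This only adds leaves to the link of $y$, and the link of each new vertex is an edge. We obtain a finite directed nonpositively curved square complex $Y(T)$, computable from $T$. Set $X(T)=\mathcal{D}(Y(T),y)$.

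In $X(T)$, the lifts of $y$ have infinite futures and the other vertices have finite futures. If $e$ is a lift of the loop $\ell$, then $k(\ell)$ is the number of squares which contain both $e$ and a vertex with finite future. All these squares lie in the future of the origin of $e$. Therefore every isomorphism between futures of $X(T)$ preserves the labels coming from $T$.

\begin{lemma}\label{lem:notiling}
If $T$ does not tile the plane, then $X(T)$ is hyperbolic.
\end{lemma}

\begin{proof}
By compactness, there is $n$ such that $T$ does not tile an $n \times n$ square. Suppose that $X(T)$ contains a flat rectangle whose sides have length at least $2n+2$. Every fin has a side contained in no other square. So, after removing the outer layer of squares, we are left with a flat rectangle without fins whose sides have length at least $2n$.

Two consecutive edges of one of its sides do not span a square, since otherwise there would be three pairwise transverse hyperplanes in a square complex. In particular, they cannot end at the same vertex. Thus each side is a union of two directed paths with a common origin, one of which has length at least $n$. We find an $n \times n$ subrectangle whose sides are directed paths. Its squares form a tiling of an $n \times n$ square by $T$, which is impossible. Hence flat rectangles are uniformly thin, and $X(T)$ is hyperbolic.
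\end{proof}

\begin{lemma}\label{lem:periodic}
If $T$ tiles the plane and $X(T)$ admits a regular nice labelling, then $T$ admits a doubly periodic tiling.
\end{lemma}

\begin{proof}
A tiling defines an orientation-preserving combinatorial map $[0,\infty)^2 \to Y(T)$. It lifts to a map $q : [0,\infty)^2 \to X(T)$ sending the origin to the root. The images of any two vertical rays are parallel directed paths. Applying Lemma~\ref{lem:pigeonhole} to the vertices $q(i,0)$, and recalling that isomorphisms of futures preserve the labels coming from $T$, we find $i<i'$ such that the vertical rays at abscissas $i$ and $i'$ carry the same labels. In the same way, two horizontal rays, at ordinates $j<j'$, carry the same labels. The opposite sides of $[i,i'] \times [j,j']$ therefore match, and repeating this rectangle produces a doubly periodic tiling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
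Given a $4$-way deterministic tile set $T$, let $T'=T \times T_0$ be the tile set obtained by superposing a tile of $T$ and a tile of $T_0$ in all possible ways. It is $4$-way deterministic, it tiles the plane if and only if $T$ does, and it has no doubly periodic tiling.

If $T$ tiles the plane, Lemma~\ref{lem:periodic} shows that $X(T')$ has no regular nice labelling. By Theorem~\ref{thm:nets}, it is then not the domain of the unfolding of a finite $1$-safe Petri net. If $T$ does not tile the plane, then $X(T')$ is hyperbolic by Lemma~\ref{lem:notiling} and finite-state by Lemma~\ref{lem:finitestate}. By Theorem~\ref{thm:main}, it then has a regular nice labelling and is the domain of the unfolding of a finite $1$-safe Petri net.

An algorithm for either problem in the statement would therefore decide whether $T$ tiles the plane, contradicting Lukkarila's theorem.
\end{proof}

\addcontentsline{toc}{section}{References}

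{\footnotesize
\begin{thebibliography}{NPW81}

\bibitem[Ago13]{Agol} I.~Agol. The virtual Haken conjecture. With an appendix by I.~Agol, D.~Groves and J.~Manning. \emph{Doc. Math.}, 18:1045--1087, 2013.

\bibitem[BC93]{BC} J.-P.~Barth\'elemy and J.~Constantin. Median graphs, parallelism and posets. \emph{Discrete Math.}, 111:49--63, 1993.

\bibitem[BDR99]{BDR} E.~Badouel, Ph.~Darondeau and J.-C.~Raoult. Context-free event domains are recognizable. \emph{Inform. and Comput.}, 149:134--172, 1999.

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[Can84]{Cannon} J.~Cannon. The combinatorial structure of cocompact discrete hyperbolic groups. \emph{Geom. Dedicata}, 16:123--148, 1984.

\bibitem[CC19]{CC19} J.~Chalopin and V.~Chepoi. 1-safe Petri nets and special cube complexes: equivalence and applications. \emph{ACM Trans. Comput. Log.}, 20(3), 2019.

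\bibitem[CC20]{CC20} J.~Chalopin and V.~Chepoi. A counterexample to Thiagarajan's conjecture on regular event structures. \emph{J. Comput. System Sci.}, 113:76--100, 2020.

\bibitem[Che00]{Chepoi} V.~Chepoi. Graphs of some CAT(0) complexes. \emph{Adv. in Appl. Math.}, 24:125--179, 2000.

\bibitem[Gen17]{Genevois} A.~Genevois. Algebraic characterisation of relatively hyperbolic special groups. arXiv:1709.01258, 2017.

\bibitem[Gen21]{coningoff} A.~Genevois. Coning-off CAT(0) cube complexes. \emph{Ann. Inst. Fourier}, 71, 2021.

\bibitem[GPS88]{GPS} A.~Goldberg, S.~Plotkin and G.~Shannon. Parallel symmetry-breaking in sparse graphs. \emph{SIAM J. Discrete Math.}, 1:434--446, 1988.

\bibitem[Hag08]{Haglund} F.~Haglund. \emph{Aspects combinatoires de la th\'eorie g\'eom\'etrique des groupes}. Habilitation thesis, Universit\'e Paris-Sud, 2008.

\bibitem[HW08]{HW} F.~Haglund and D.~Wise. Special cube complexes. \emph{Geom. Funct. Anal.}, 17:1551--1620, 2008.

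\bibitem[KP99]{KP} J.~Kari and P.~Papasoglu. Deterministic aperiodic tile sets. \emph{Geom. Funct. Anal.}, 9:353--369, 1999.

\bibitem[Luk09]{Lukkarila} V.~Lukkarila. The 4-way deterministic tiling problem is undecidable. \emph{Theoret. Comput. Sci.}, 410:1516--1533, 2009.

\bibitem[NPW81]{NPW} M.~Nielsen, G.~Plotkin and G.~Winskel. Petri nets, event structures and domains, part I. \emph{Theoret. Comput. Sci.}, 13:85--108, 1981.

\bibitem[NT02]{NT} M.~Nielsen and P.~S.~Thiagarajan. Regular event structures and finite Petri nets: the conflict-free case. In \emph{Application and Theory of Petri Nets}, Lecture Notes in Comput. Sci. 2360. Springer, 2002.

\bibitem[Paw15]{Pawlik} D.~Pawlik. Gromov boundaries as Markov compacta. Preprint, 2015.

\bibitem[Thi02]{Thiagarajan} P.~S.~Thiagarajan. Regular event structures and finite Petri nets: a conjecture. In \emph{Formal and Natural Computing}, Lecture Notes in Comput. Sci. 2300. Springer, 2002.

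\bibitem[Wis07]{Wise} D.~Wise. Complete square complexes. \emph{Comment. Math. Helv.}, 82:683--724, 2007.

\end{thebibliography}}

\end{document}
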